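\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\tmax}{T_{\mathrm{max}}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Lp}[1]{{L^{#1}(\Omega)}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dds}{\frac{\mathrm{d}}{\mathrm{d}s}}

\title{Classical solutions for a planar urban crime model\\ with an arbitrarily weak logistic source term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the no-flux problem for the crime model
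\[
\left\{
\begin{aligned}
u_t &= \Delta u-\chi\nabla\cdot(\tfrac uv\nabla v)-uv+\rho u-\mu u^2,\\
v_t &= \Delta v-v+uv
\end{aligned}
\right.\tag{$\star$}
\]
in a smoothly bounded planar domain, for arbitrary $\chi>0$ and $\rho\in\R$. Heihoff constructed generalized solutions for all $\mu>0$, while classical solvability has been known only for large $\mu$. We prove that the solution is classical, global and uniformly bounded for every $\mu>0$. The same holds if $\mu u^2$ is weakened to $\mu u^2/\ln^\beta(e+u)$ with $\beta<1$.
\\[0.5em]
The proof follows the maximum of $uv+|\nabla v|^2/v$. Each growth of this maximum by a fixed factor consumes a fixed portion of $\iint u^2$, and the damping can supply only a limited number of such portions.
\\[0.5em]
We further show that radial solutions in a disk need no damping at all. In particular, the original model of Short et al.\ has global classical solutions for radial data of any size.
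\end{abstract}

\section{Introduction}
The subject of this paper is the system
\begin{equation}\label{problem}
\left\{
\begin{aligned}
u_t &= \Delta u-\chi\nabla\cdot(\tfrac uv\nabla v)-uv+\rho u-g(u)+\Psi,\\
v_t &= \Delta v-v+uv+\Phi,
\end{aligned}
\right.
\end{equation}
where $g\ge0$ is a damping term, the standard example being $g(u)=\mu u^2$. Models of this type originate in biology. Keller and Segel \cite{KS} described cells that follow a chemical signal of their own production by a system whose simplest form is
\[
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad v_t=\Delta v-v+u .
\]
Aggregation in this system can be strong enough to make radial solutions in a disk blow up in finite time \cite{HV}.
\\[0.5em]
Short et al.\ \cite{Short} carried this description over to residential burglary. There $u$ is the density of offenders and $v$ is the attractiveness of a location. The product $uv$ is the rate of burglaries, each of which removes an offender and makes the site more attractive, and $\Psi$ and $\Phi$ are external sources. Their model is \eqref{problem} with $\chi=2$, $\rho=0$ and $g\equiv0$. Without damping, global classical solutions are known to exist in one dimension \cite{RW}, for $\chi<\frac2n$ in dimension $n$ \cite{Freitag}, and for small data \cite{TW,AKL}. For large radial data in a disk and arbitrary $\chi$, Winkler \cite{Winkler} obtained solutions in a renormalized sense.
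\\[0.5em]
The logistic term was introduced by Heihoff \cite{Heihoff}, whose paper is our starting point. In two dimensions and with $\Phi=\Psi=0$, he constructed global generalized solutions for $g(u)=\mu u^2$ and global classical solutions for $g(u)=\mu u^{2+\gamma}$, $\gamma>0$. Eventual smoothness of the generalized solutions was studied in \cite{QL}. The closest results to ours are those of Le \cite{Le} and of Li and Xiang \cite{LX}. Both papers prove global classical solvability for $g(u)=\mu u^2$ in every dimension provided that $\mu$ is large, and boundedness if in addition
\begin{equation}\label{Phi_pos}
\inf_{t>0}\int_\Omega\Phi(\cdot,t)>0 .
\end{equation}
In the plane, the explicit threshold for $\mu$ exceeds $2^{27}$ in \cite{Le} and $2\cdot10^4$ in \cite[(R2)]{LX}. Ruling out singularities for small $\mu$ is posed as an open problem, even in dimension two, in \cite[(R8)]{LX}.

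\paragraph{Main result.}
We solve this problem in the planar case. Throughout, $\Omega\subseteq\R^2$ is a bounded domain with smooth boundary, $\chi>0$, $\rho\in\R$, and
\[
0\le g\in C^1([0,\infty)),\quad g(0)=0,\qquad 0\le\Phi,\Psi\in C^1(\Ob\times[0,\infty))\cap L^\infty(\Omega\times(0,\infty)).
\]
We impose
\begin{equation}\label{ibc}
\nabla u\cdot\nu=\nabla v\cdot\nu=0\ \text{ on }\partial\Omega\times(0,\infty),\qquad u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,
\end{equation}
where $u_0\in C^0(\Ob)$ is nonnegative and $v_0\in W^{1,\infty}(\Omega)$ is positive in $\Ob$. Classical solutions, and their uniqueness, are understood in the class given in Lemma~\ref{lem:local}.

\begin{theorem}\label{thm:main}
Assume that
\begin{equation}\label{sublog}
\lim_{s\to\infty}\frac{g(s)\ln s}{s^2}=\infty .
\end{equation}
Then \eqref{problem}, \eqref{ibc} has a unique global classical solution. If $\Phi\equiv0$ or if \eqref{Phi_pos} holds, then
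\begin{equation}\label{bounded}
\sup_{t>1}\Big\{\|u(\cdot,t)\|_\Lp\infty+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}+\|\nabla\ln v(\cdot,t)\|_\Lp\infty\Big\}<\infty .
\end{equation}
\end{theorem}

\noindent Condition \eqref{sublog} is modeled on the sub-logistic sources that Xiang \cite{Xiang} considered for the Keller--Segel system. It is satisfied by $g(s)=\mu s^2$ and by $g(s)=\mu s^2/\ln^\beta(e+s)$ for all $\mu>0$ and $\beta<1$. Under exactly the hypotheses of \cite[Theorem~1.1]{Heihoff}, we thus obtain a unique bounded classical solution in place of a generalized one. For $\Phi\equiv0$, the bound \eqref{bounded} holds although $v$ may tend to zero.

\paragraph{Complications.}
The damping controls at most $\iint u^2$. In two dimensions this integral is invariant under the scaling $u\mapsto\ell^2u(\ell x,\ell^2t)$ that preserves the leading terms of \eqref{problem}. It therefore yields every $L^p$ bound for $v$, as shown in \cite{Heihoff}, but linear theory does not give the bound in $L^\infty$. The functionals used in \cite{Le,LX} produce terms of the same order as the damping, and absorbing them is what requires $\mu$ to be large.

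\paragraph{Existence of classical solutions without a logistic source.}
For radial solutions the damping can be dropped, in contrast to the Keller--Segel system.

\begin{theorem}\label{thm:radial}
Let $\Omega$ be a disk centered at the origin, let $u_0,v_0,\Phi,\Psi$ be radial in $x$, and assume that $g(s)\le Cs(1+s)$ for some $C\ge0$ and all $s\ge0$. Then \eqref{problem}, \eqref{ibc} has a unique global classical solution. If $\rho\le0$ and \eqref{Phi_pos} holds, then it satisfies \eqref{bounded}.
\end{theorem}

\noindent This covers the model of Short et al., and so gives classical solutions in the setting of \cite{Winkler}. In general domains, we obtain a small-data result that restricts only the number of offenders, and neither $v_0$ nor $\Phi$.

\begin{prop}\label{prop:small}
There is $m_*=m_*(\Omega,\chi)>0$ such that \eqref{problem}, \eqref{ibc} has a unique global classical solution whenever $\rho\le0$ and $\int_\Omega u_0+\int_0^\infty\!\int_\Omega\Psi\le m_*$.
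\end{prop}

\noindent We do not settle the undamped problem for large nonradial data, nor the case of small $\mu$ in higher dimensions. Since we argue by compactness, our constants are not explicit.

\paragraph{Approach.}
We work with
\begin{equation}\label{def:P}
\Lambda\defs u+\frac{|\nabla v|^2}{v^2}\qquad\text{and}\qquad P\defs v\Lambda=uv+\frac{|\nabla v|^2}{v}.
\end{equation}
The function $P$ is a pointwise counterpart of the functionals in \cite{Le,LX}, and $\Lambda^{-1/2}$ is the length scale of the solution at a given point. For positive solutions of the heat equation, $|\nabla v|^2/v$ cannot attain a positive interior maximum, by an identity used by Hamilton \cite{Hamilton}. Rescaling at an almost maximal point, in the manner of \cite{PQS}, we deduce that $P$ can reach a new large maximum only if $u$ is concentrated nearby (Section~\ref{sec:conc}). Counting these events bounds $\Lambda$ by $C\exp(C\iint u^2)$ (Section~\ref{sec:apriori}). Here $\iint u^2$ need not be small, which is why the size of $\mu$ plays no role.
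\\[0.5em]
In the radial case, concentration can occur only at the origin. We exclude it in Section~\ref{sec:undamped} by combining the $L^1$ bound for $v$ with Moser's logarithmic testing procedure \cite{Moser} and the fact that points in the plane have zero capacity. The general strategy of linking blow-up to local mass concentration is familiar from chemotaxis systems with linear signal production, see \cite{NSS,FS}.

\section{Local solutions and baseline estimates}
We begin with the usual local theory.

\begin{lemma}\label{lem:local}
There are $\tmax\in(0,\infty]$ and a unique pair of functions $u\ge0$ and $v>0$ with
\[
u,v\in C^0(\Ob\times[0,\tmax))\cap C^{2,1}(\Ob\times(0,\tmax)),\qquad v\in C^0([0,\tmax);W^{1,4}(\Omega)),
\]
which solves \eqref{problem}, \eqref{ibc} on $(0,\tmax)$. If $\tmax<\infty$, then
\begin{equation}\label{blowup}
\limsup_{t\nearrow\tmax}\Big\{\|u(\cdot,t)\|_\Lp\infty+\|v(\cdot,t)\|_{W^{1,4}(\Omega)}+\|1/v(\cdot,t)\|_\Lp\infty\Big\}=\infty .
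\end{equation}
\end{lemma}
\begin{proof}
This follows from the standard contraction argument of \cite{HW}; compare \cite[Lemma~7.1]{Heihoff} and \cite[Lemma~2.1]{LX}. The argument uses only that $g$ is locally Lipschitz with $g(0)=0$.
\end{proof}

\noindent We fix this solution and put $\tau\defs\min\{1,\tmax/2\}$. The Neumann heat kernel is continuous and positive on $\Ob\times\Ob$ at positive times. Since $v_t\ge\Delta v-v$, for each $\sigma>0$ there is thus $c(\sigma)>0$ with
\begin{equation}\label{kernel}
v(x,t)\ge c(\sigma)e^{-(t-s)}\int_\Omega v(\cdot,s)\qquad\text{for }x\in\Ob,\ \ 0\le s\le t-\sigma,\ \ t<\tmax .
\end{equation}
To treat global existence and boundedness together, we derive our estimates under the hypothesis that there is $M\ge1$ with
\begin{equation}\label{H}
|\rho|\le M,\quad\Psi\le M,\quad\Phi\le Mv,\quad\int_\Omega u\le M,\quad\int_\Omega v\le M\qquad\text{for all }t\in(0,\tmax).\tag{H}
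\end{equation}
Below, $\inf v$ denotes the infimum over $\Omega\times(0,\tmax)$.

\begin{lemma}\label{lem:baseline}
\textup{(i)} If $\tmax<\infty$, then $\inf v>0$ and \eqref{H} holds.\\
\textup{(ii)} If \eqref{Phi_pos} holds, then $\inf v>0$. If also $\rho\le0$, then \eqref{H} holds.\\
\textup{(iii)} If \eqref{sublog} holds, and either $\Phi\equiv0$ or \eqref{Phi_pos} holds, then \eqref{H} holds.
\end{lemma}
\begin{proof}
By comparison, $v\ge e^{-t}\min v_0$. Under \eqref{Phi_pos}, the inequality $\ddt\int_\Omega v\ge-\int_\Omega v+\int_\Omega\Phi$ bounds $\int_\Omega v$ from below, and \eqref{kernel} then bounds $v$ from below for $t\ge1$. This proves both claims on $\inf v$. In each of the three cases we therefore have $\Phi\le Mv$ for some $M$, and it remains to bound the masses. Adding the equations gives
\begin{equation}\label{mass}
\ddt\int_\Omega(u+v)=-\int_\Omega v+\rho\int_\Omega u-\int_\Omega g(u)+\int_\Omega(\Phi+\Psi).
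\end{equation}
In case (i), Gronwall's inequality applies. In case (ii) with $\rho\le0$, we first bound $\int_\Omega u$ by means of $\ddt\int_\Omega u\le-(\inf v)\int_\Omega u+\int_\Omega\Psi$. In case (iii), we have $g(s)\ge(|\rho|+1)s-C$. In both of these cases the right side of \eqref{mass} is at most $-\int_\Omega(u+v)+C$, which gives the claim.
\end{proof}

\noindent We will often use that $|\nabla\sqrt v|^2\le P/4$. As any two points of $\Ob$ can be joined in $\Ob$ by a curve of uniformly bounded length, this implies
\begin{equation}\label{v_by_P}
\|v(\cdot,t)\|_\Lp\infty\le C(\Omega)\Big(\|P(\cdot,t)\|_\Lp\infty+\int_\Omega v(\cdot,t)\Big).
\end{equation}
Moreover, $|\nabla v|^2\le v^2\Lambda$. Hence a bound for $\Lambda+v$ on $\Omega\times(\tau,\tmax)$ rules out \eqref{blowup} by Lemma~\ref{lem:baseline}(i), and it gives \eqref{bounded} when $\tmax=\infty$. If \eqref{H} holds and $\inf v>0$, then by \eqref{v_by_P} it is enough to bound $P$.

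\section{Concentration near maximum points of $P$}\label{sec:conc}
We need two local estimates from linear parabolic theory (see \cite[Chapters III and IV]{LSU} and \cite[Chapters VI and VII]{Lieberman}). Let $G$ be either $\R^2$ or a set $\{y_2>\gamma(y_1)\}$ with $\|\gamma\|_{C^3}$ sufficiently small in terms of $r$. Put $D(r)\defs(B_r\cap\overline G)\times(-r^2,0]$. Boundary conditions are imposed only on $B_r\cap\partial G$.
\begin{itemize}
\item[(L1)] If $|V|+|V_s-\Delta V|\le L$ in $D(r)$ and $\nabla V\cdot\nu=0$, then $V$ and $\nabla V$ are bounded in $C^{1/2,1/4}(D(r/2))$ by $C(r)L$.
\item[(L2)] If $U\ge0$ satisfies $U_s\le\nabla\cdot(\nabla U-Ub)+U+\eps$ in $D(r)$ with $|b|\le L$, $\eps\ge0$ and $(\nabla U-Ub)\cdot\nu=0$, then $\sup_{D(r/2)}U\le C(r,L)(\|U\|_{L^2(D(r))}+\eps)$.
\end{itemize}
For $z_*=(x_*,t_*)$, we write $Q_r(z_*)\defs(B_r(x_*)\cap\Ob)\times(t_*-r^2,t_*]$. All our results rest on the following lemma.

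\begin{lemma}\label{lem:key}
There is $\delta\in(0,1)$, depending only on $\Omega$ and $\chi$, with the following property. Assume \eqref{H}. Let $z_*=(x_*,t_*)\in\Ob\times(0,\tmax)$ satisfy $\Lambda(z_*)\ge M/\delta$, put $\ell\defs\Lambda(z_*)^{-1/2}$, and suppose that $\ell^2<t_*$ and
\[
P\le(1+\delta)P(z_*)\qquad\text{in }Q_\ell(z_*).
\]
Then the set
\[
E(z_*)\defs\big\{z\in Q_\ell(z_*):\ u(z)\ge\delta\ell^{-2},\ P(z)\ge\delta P(z_*)\big\}
\]
has measure at least $\delta\ell^4$. In particular,
\begin{equation}\label{conc}
\iint_{E(z_*)}u^2\ge\delta^3\qquad\text{and}\qquad\int_{B_\ell(x_*)\cap\Omega}u(\cdot,s)\ge\delta^2\ \text{ for some }s\in(t_*-\ell^2,t_*].
\end{equation}
\end{lemma}
\begin{proof}
Suppose that the claim fails for each $\delta=1/k$, $k\ge2$, with a point $z_k=(x_k,t_k)$ and a length $\ell_k$. The solution, the constant $M$ and all data other than $\Omega$ and $\chi$ may depend on $k$, and $M\ell_k^2\le1/k$. On $\Omega_k\defs\ell_k^{-1}(\Omega-x_k)$, let
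\[
U_k(y,s)\defs\ell_k^2u(x_k+\ell_ky,t_k+\ell_k^2s),\qquad V_k(y,s)\defs\frac{v(x_k+\ell_ky,t_k+\ell_k^2s)}{v(z_k)},
\]
and write $D_k(r)\defs(B_r\cap\overline{\Omega}_k)\times(-r^2,0]$. Then
\begin{equation}\label{Pk}
V_k(0,0)=1,\qquad P_k\defs U_kV_k+\frac{|\nabla V_k|^2}{V_k}\le1+\frac1k\ \text{ in }D_k(1),\qquad P_k(0,0)=1 .
\end{equation}
By \eqref{H} and $g\ge0$, we have
\begin{equation}\label{rescaled}
\partial_sV_k=\Delta V_k+(U_k+c_k)V_k,\qquad\partial_sU_k\le\Delta U_k-\chi\nabla\cdot(U_k\nabla\ln V_k)+\frac{U_k+1}k
\end{equation}
with $|c_k|\le1/k$ and Neumann boundary conditions.

Since $\ell_k\to0$, after passing to a subsequence and rotating we are in one of two cases. Either $B_{r_0}\subseteq\Omega_k$ for some $r_0\in(0,\frac12]$ and all $k$. Or $\Omega_k\cap B_1=\{y\in B_1:y_2>\gamma_k(y_1)\}$ with $\gamma_k\to0$ in $C^3([-1,1])$, in which case we put $r_0\defs\frac12$. Below, $k$ is large and all constants are independent of $k$.
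\\[0.5em]
\emph{Step 1: Bounds for $V_k$.} By \eqref{Pk}, $|\nabla\sqrt{V_k}|\le1$ in $D_k(1)$. So for each $s\in(-1,0]$, the oscillation of $\sqrt{V_k(\cdot,s)}$ on $B_{r_0}\cap\Omega_k$ is at most $2$. Fix $\zeta\in C_0^\infty(B_{r_0})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{r_0/2}$, and let $m(s)\defs\int_{\Omega_k}V_k\zeta^2$. Then $m(0)\le C$. Since $|\nabla V_k|^2\le2V_k$,
\[
m'=-2\int_{\Omega_k}\zeta\nabla\zeta\cdot\nabla V_k+\int_{\Omega_k}(U_k+c_k)V_k\zeta^2\ge-2m-2\int_{\R^2}|\nabla\zeta|^2 .
\]
Hence $m\le C$ on $(-1,0]$, and the oscillation bound gives $V_k\le C$ in $D_k(r_0)$. As $U_kV_k\le2$, also $|\partial_sV_k-\Delta V_k|\le C$ there. By (L1), $V_k$ and $\nabla V_k$ are uniformly H\"older continuous in $D_k(r_0/2)$. Thus there is $r\in(0,r_0/2)$ such that $V_k\ge\frac12$ in $D_k(r)$. By \eqref{Pk}, we then have $U_k\le4$ and $|\nabla\ln V_k|\le2$ in $D_k(r)$.
\\[0.5em]
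\emph{Step 2: $U_k$ tends to zero.} At points of $D_k(r)$ with $U_k\ge2/k$, we have $P_k\ge1/k$. These points belong to the rescaled set $E(z_k)$, whose measure is less than $1/k$ by assumption. Therefore $\|U_k\|_{L^2(D_k(r))}\to0$. By \eqref{rescaled} and (L2), $U_k\to0$ uniformly in $D_k(r/2)$.
\\[0.5em]
\emph{Step 3: The limit.} In the second case, we flatten the boundary by the maps $y\mapsto(y_1,y_2-\gamma_k(y_1))$, which tend to the identity. Along a subsequence, $V_k\to V$ and $\nabla V_k\to\nabla V$ uniformly on a small backward cylinder or half-cylinder at $(0,0)$. The limit $V\ge\frac12$ is a weak solution of the heat equation. In the second case it satisfies the Neumann condition on $\{y_2=0\}$, and we extend it by even reflection.

In both cases, $V$ is then a smooth solution of $V_s=\Delta V$ in a full backward cylinder at $(0,0)$, including its top. By \eqref{Pk} and Step~2, the function $Z\defs|\nabla V|^2/V=V|\nabla\ln V|^2$ satisfies $Z\le1=Z(0,0)$. Direct computation gives
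\[
Z_s-\Delta Z=-2V|D^2\ln V|^2,\qquad\nabla Z=|\nabla\ln V|^2\nabla V+2V(D^2\ln V)\nabla\ln V .
\]
At $(0,0)$ we have $Z_s\ge0$, $\Delta Z\le0$ and $\nabla Z=0$. The first identity yields $D^2\ln V(0,0)=0$, and the second then yields $\nabla V(0,0)=0$. This contradicts $Z(0,0)=1$.
\\[0.5em]
Finally, \eqref{conc} follows from $|E(z_*)|\ge\delta\ell^4$ because $u\ge\delta\ell^{-2}$ on $E(z_*)$.
\end{proof}

\noindent From now on, $\delta$ is the constant from Lemma~\ref{lem:key}. To find points to which the lemma applies, we fix $t_0\in(0,\tmax)$ and define
\[
F(x,t)\defs\frac{(t-t_0)^2P(x,t)}{\mathcal V(t)},\qquad\mathcal V(t)\defs e^{t-t_0}\int_\Omega v(\cdot,t),
\]
for $x\in\Ob$ and $t_0\le t\le t_0+1$, $t<\tmax$. The function $F$ is continuous and vanishes at $t=t_0$, and $\mathcal V$ is nondecreasing. We call $z_*=(x_*,t_*)$ a \emph{record point} if $F(z_*)=\max_{\Ob\times[t_0,t_*]}F>0$.

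\begin{lemma}\label{lem:record}
Assume \eqref{H}. There is $C_1>0$, independent of $t_0$, such that every record point satisfies $F(z_*)\le C_1(1+\Lambda(z_*))^2$. If $F(z_*)>C_1$, then Lemma~\ref{lem:key} applies at $z_*$, we have $Q_\ell(z_*)\subseteq\Ob\times(t_0,t_*]$, and
\begin{equation}\label{F_on_E}
\tfrac\delta2F(z_*)\le F\le F(z_*)\qquad\text{on }E(z_*).
\end{equation}
\end{lemma}
\begin{proof}
Let $\ell\defs\Lambda(z_*)^{-1/2}$ and $\theta\defs(t_*-t_0)\Lambda(z_*)$. Since $P(\cdot,t_*)\le P(z_*)=v(z_*)\ell^{-2}$, we have $|\nabla\sqrt{v(\cdot,t_*)}|\le\sqrt{v(z_*)}/(2\ell)$ in $\Omega$. Hence $v(\cdot,t_*)\ge v(z_*)/4$ at all points that can be joined to $x_*$ in $\Ob$ by a curve of length at most $\ell$. By the interior cone condition, these points form a set of measure at least $c(\Omega)\min\{\ell,1\}^2$. So $v(z_*)\le C_0\max\{\Lambda(z_*),1\}\mathcal V(t_*)$ with $C_0=C_0(\Omega)$. Because $t_*-t_0\le1$, it follows that
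\[
F(z_*)\le C_0\max\{\theta^2,\theta\}\le C_0(1+\theta)^2 .
\]
As $\theta\le\Lambda(z_*)$, the first claim holds with $C_1\defs C_0(1+4M/\delta)^2$.

If $F(z_*)>C_1$, then $\theta>4M/\delta$. Thus $\Lambda(z_*)\ge M/\delta$ and $\ell^2\le\frac\delta4(t_*-t_0)$. For $(x,t)\in Q_\ell(z_*)$, we therefore have $t-t_0\ge(1-\frac\delta4)(t_*-t_0)$ and $\mathcal V(t)\le\mathcal V(t_*)$, so that
\[
(1-\tfrac\delta4)^2\,\frac{P(x,t)}{P(z_*)}\le\frac{F(x,t)}{F(z_*)}\le1 .
\]
Since $(1-\frac\delta4)^{-2}\le1+\delta\le2$, this gives both $P\le(1+\delta)P(z_*)$ in $Q_\ell(z_*)$ and \eqref{F_on_E}.
\end{proof}

\section{A priori estimates}\label{sec:apriori}
By \eqref{F_on_E}, record points of very different heights have disjoint sets $E(z_*)$. This lets us count them.

\begin{lemma}\label{lem:count}
Assume \eqref{H}. There is $C>0$ such that for $0<t_0<t<\tmax$ with $t\le t_0+1$,
\[
\|P(\cdot,t)\|_\Lp\infty\le\frac{C}{(t-t_0)^2}\exp\Big(C\int_{t_0}^t\!\int_\Omega u^2\Big)\int_\Omega v(\cdot,t).
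\]
\end{lemma}
\begin{proof}
Put $A\defs4/\delta$ and $S\defs\int_{t_0}^t\int_\Omega u^2$. Suppose that $\max_{\Ob\times[t_0,t]}F\ge C_1A^J$ for some $J\in\N$. For $j=1,\dots,J$, the first time at which $F$ attains the value $C_1A^j$ provides a record point $z_j$ with $F(z_j)=C_1A^j$. By Lemma~\ref{lem:record}, $E(z_j)\subseteq\Ob\times(t_0,t]$ and
\[
2C_1A^{j-1}\le F\le C_1A^j\qquad\text{on }E(z_j).
\]
These sets are therefore pairwise disjoint, and \eqref{conc} gives $J\delta^3\le S$. Consequently $F\le C_1A^{1+S/\delta^3}$ on $\Ob\times[t_0,t]$. The claim follows because $\mathcal V(t)\le e\int_\Omega v(\cdot,t)$.
\end{proof}

\noindent To pass from $P$ to $\Lambda=P/v$ without a lower bound for $v$, we compare $\int_\Omega v$ with the minimum of $v$. For this we use the testing procedure from \cite[Lemma~3.2]{Heihoff}.

\begin{lemma}\label{lem:apriori}
Assume \eqref{H}. There is $C_2>0$ such that
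\[
\|\Lambda(\cdot,t)\|_\Lp\infty+\|v(\cdot,t)\|_\Lp\infty\le C_2\exp\Big(C_2\int_{t-\tau}^t\int_\Omega u^2\Big)\qquad\text{for all }t\in(\tau,\tmax).
\]
\end{lemma}
\begin{proof}
Let $t_0\defs t-\tau$, $t_1\defs t-\tau/2$ and $S\defs\int_{t_0}^t\int_\Omega u^2$. Constants $C$ below may change from line to line but do not depend on $t$. By Lemma~\ref{lem:count} and \eqref{v_by_P},
\begin{equation}\label{Pv}
\|P(\cdot,s)\|_\Lp\infty+\|v(\cdot,s)\|_\Lp\infty\le Ce^{CS}\int_\Omega v(\cdot,s)\qquad\text{for }s\in[t_1,t].
\end{equation}
In view of \eqref{H}, this proves the bound for $v$.

Next we test the second equation with $v$. Using $\Phi\le Mv$, the Gagliardo--Nirenberg inequality $\|v\|_{L^4}^2\le C\|\nabla v\|_{L^2}\|v\|_{L^2}+C\|v\|_{L^2}^2$ and Young's inequality, we find
\[
\frac12\ddt\int_\Omega v^2\le-\int_\Omega|\nabla v|^2+\|u\|_\Lp2\|v\|_\Lp4^2+M\int_\Omega v^2\le C\Big(1+\int_\Omega u^2\Big)\int_\Omega v^2 .
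\]
Gronwall's inequality, \eqref{Pv} at $s=t_1$, and \eqref{kernel} now give
\[
\int_\Omega v(\cdot,t)\le Ce^{CS}\|v(\cdot,t_1)\|_\Lp2\le Ce^{CS}\int_\Omega v(\cdot,t_1)\le Ce^{CS}\min_{\Ob}v(\cdot,t).
\]
Inserting this into \eqref{Pv} at $s=t$ shows that $\Lambda(\cdot,t)\le Ce^{CS}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
For $g(s)=\mu s^2$, the integral in Lemma~\ref{lem:apriori} is bounded by the mass balance. Under \eqref{sublog}, it grows more slowly than the logarithm of the maximum of $u$, and this is still enough.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that \eqref{H} and \eqref{sublog} imply a bound for $\Lambda+v$ on $\Omega\times(\tau,\tmax)$. Integrating the first equation gives
\[
\int_{t-\tau}^t\int_\Omega g(u)\le K_1\defs M+M^2+M|\Omega|\qquad\text{for all }t\in(\tau,\tmax).
\]
By \eqref{sublog}, there is $s_0\ge e$ such that $s^2\le g(s)\ln s/(2C_2K_1)$ for all $s\ge s_0$. For $T\in(\tau,\tmax)$, let $N(T)\defs\max\{e,\|u\|_{L^\infty(\Omega\times(0,T))}\}$. Then
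\begin{equation}\label{Sbound}
\int_{t-\tau}^t\int_\Omega u^2\le s_0^2|\Omega|+\frac{\ln N(T)}{2C_2}\qquad\text{for all }t\in(\tau,T].
\end{equation}
Since $u\le\Lambda$, Lemma~\ref{lem:apriori} yields
\[
N(T)\le\max\Big\{e,\ \|u\|_{L^\infty(\Omega\times(0,\tau))},\ C_2e^{C_2s_0^2|\Omega|}\sqrt{N(T)}\Big\}.
\]
Hence $N(T)$ is bounded independently of $T$. By \eqref{Sbound} and Lemma~\ref{lem:apriori}, $\Lambda+v$ is bounded on $\Omega\times(\tau,\tmax)$.

If $\tmax$ were finite, then \eqref{H} would hold by Lemma~\ref{lem:baseline}(i), and this bound would contradict \eqref{blowup}. So $\tmax=\infty$. If $\Phi\equiv0$ or \eqref{Phi_pos} holds, then \eqref{H} holds by Lemma~\ref{lem:baseline}(iii), and the same bound gives \eqref{bounded}.
\end{proof}

\section{Existence of classical solutions without damping}\label{sec:undamped}
In this section we use the second inequality in \eqref{conc}. The case of small mass is immediate.

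\begin{proof}[Proof of Proposition \ref{prop:small}]
Let $m_*\defs\delta^2/2$ and suppose that $\tmax<\infty$. Then \eqref{H} holds and $\inf v>0$. Since $\int_\Omega u\le m_*$ at all times, Lemma~\ref{lem:record} and \eqref{conc} show that no record point has $F>C_1$. Thus $F\le C_1$ for every $t_0$. Taking $t_0=t-\tau$, we find that $P$ is bounded on $\Omega\times(\tau,\tmax)$. As noted after \eqref{v_by_P}, this contradicts \eqref{blowup}.
\end{proof}

\noindent We now turn to the setting of Theorem~\ref{thm:radial}, with $\Omega=B_R$. By uniqueness, $u$ and $v$ are radial. In the next two lemmas we assume \eqref{H} and $\inf v>0$, and we enlarge $M$ so that
\begin{equation}\label{Hrad}
v\ge1/M\qquad\text{and}\qquad g(s)\le Ms(1+s)\ \text{ for }s\ge0 .
\end{equation}
If $|x|\ge\ell$, the ball $B_\ell(x)$ has at least $|x|/\ell$ pairwise disjoint images under rotations about the origin. Therefore
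\begin{equation}\label{rotation}
\int_{B_\ell(x)\cap\Omega}u(\cdot,s)\ge\delta^2\qquad\text{implies}\qquad|x|\le M\delta^{-2}\ell .
\end{equation}
This yields a scale-invariant estimate away from the origin.

\begin{lemma}\label{lem:annulus}
There is $C>0$ such that whenever $0<r\le\min\{1,|x_0|/2\}$, $\overline{B_r(x_0)}\subseteq\Omega$ and $r^2<t_0<\tmax$,
\[
P(x_0,t_0)\le\frac C{r^4}\max_{t_0-r^2\le t\le t_0}\int_{B_r(x_0)}v(\cdot,t).
\]
\end{lemma}
\begin{proof}
On the closure of $Q_r(x_0,t_0)$, let $d(x,t)\defs\min\{r-|x-x_0|,\sqrt{t-t_0+r^2}\}$, and let $z_*=(x_*,t_*)$ maximize $d^4P$. We may assume that the maximum is positive. Put $d_*\defs d(z_*)$, $\ell\defs\Lambda(z_*)^{-1/2}$ and $\theta\defs\delta^2/(8M)$. For $\lambda\in(0,1)$ we have $d\ge(1-\lambda)d_*$ in $Q_{\lambda d_*}(z_*)$, and hence
\begin{equation}\label{slack}
P\le(1-\lambda)^{-4}P(z_*)\qquad\text{in }Q_{\lambda d_*}(z_*).
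\end{equation}
We claim that $\ell>\theta d_*$. Otherwise $\Lambda(z_*)\ge\theta^{-2}\ge M/\delta$, and since $(1-\theta)^{-4}\le1+\delta$, Lemma~\ref{lem:key} applies at $z_*$ by \eqref{slack}. Then \eqref{conc} and \eqref{rotation} give $|x_*|\le d_*/8$. This is impossible because $|x_*|\ge r\ge d_*$.

By \eqref{slack} with $\lambda=\frac12$, we now have $|\nabla\sqrt{v(\cdot,t_*)}|\le2\sqrt{v(z_*)}/(\theta d_*)$ in $B_{d_*/2}(x_*)$. So $v(\cdot,t_*)\ge v(z_*)/4$ in $B_{\theta d_*/4}(x_*)$, and we conclude that
\[
r^4P(x_0,t_0)\le d_*^4P(z_*)\le\theta^{-2}d_*^2v(z_*)\le\frac{64}{\pi\theta^4}\int_{B_r(x_0)}v(\cdot,t_*).\qedhere
\]
\end{proof}

\noindent It remains to exclude concentration at the origin. We will find a scale at which $v$ is comparable to a constant away from the origin and $u$ is negligible there. At this scale $u$ would act like a stationary point mass, and such a potential makes $v$ grow faster than its $L^1$ bound permits.

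\begin{lemma}\label{lem:origin}
We have $\displaystyle\lim_{r\searrow0}\ \sup_{\tau/2<t<\tmax}\int_{B_r}u(\cdot,t)=0$.
\end{lemma}
\begin{proof}
Otherwise there are $\eta>0$, times $T_k\in(\tau/2,\tmax)$ and radii $\eps_k\to0$ with $\int_{B_{\eps_k}}u(\cdot,T_k)\ge\eta$. Below, $\K$ denotes an arbitrary compact subset of $\R^2\setminus\{0\}$. All constants are independent of $k$, and each assertion holds for sufficiently large $k$.
\\[0.5em]
\emph{Step 1: Choice of a scale.} Choose integers $n_k\to\infty$ so slowly that $\eps_k^{16^{-n_k}}\to0$. The annuli $\{\eps_k^{16^{-j}}<|x|<\eps_k^{16^{-j-1}}\}$, $0\le j<n_k$, are disjoint, so one of them carries mass at most $M/n_k$ at time $T_k$. In other words, there are $\lambda_k\to0$ with
\begin{equation}\label{empty}
\lambda_k^4\ge\eps_k\qquad\text{and}\qquad\int_{\{\lambda_k^4<|x|<\lambda_k^{1/4}\}}u(\cdot,T_k)\to0 .
\end{equation}
Let $A_r\defs\{r<|x|<2r\}$ and $r_0\defs\min\{R,\sqrt\tau\}/2$, and define
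\[
a_k(r)\defs r^{-2}\max_{T_k-r^2\le t\le T_k}\int_{A_r}v(\cdot,t)\qquad\text{for }r\in(0,r_0].
\]
This function is continuous, and $M^{-1}\le a_k(r)\le Mr^{-2}$ by \eqref{H} and \eqref{Hrad}. Hence the function $r\mapsto a_k(r)\min\{r/\lambda_k,\lambda_k/r\}^4$ tends to zero as $r\searrow0$ and attains its maximum at some $r_k\in(0,r_0]$. Comparison with its value at $r=\lambda_k$ shows that
\begin{equation}\label{rk}
M^{-1}\lambda_k^2\le r_k\le M\lambda_k^{2/3}.
\end{equation}
Maximality also implies
\begin{equation}\label{tempered}
a_k(r)\le a_k(r_k)\max\{r/r_k,r_k/r\}^4\qquad\text{for all }r\in(0,r_0].
\end{equation}
We rescale by
\[
U_k(y,s)\defs r_k^2u(r_ky,T_k+r_k^2s),\qquad V_k(y,s)\defs\frac{v(r_ky,T_k+r_k^2s)}{a_k(r_k)} .
\]
By \eqref{rk}, we have $r_k\to0$, $\lambda_k^4/r_k\to0$ and $\lambda_k^{1/4}/r_k\to\infty$. So \eqref{empty} gives
\begin{equation}\label{final}
\int_{B_r}U_k(\cdot,0)\ge\eta\ \text{ for each }r>0,\qquad\int_\K U_k(\cdot,0)\to0 .
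\end{equation}
By \eqref{tempered} and the definition of $a_k$, for each $r>0$ we have
\begin{equation}\label{Vann}
\max_{-r^2\le s\le0}\int_{A_r}V_k(\cdot,s)\le r^2\max\{r,1/r\}^4,\qquad\max_{-1\le s\le0}\int_{A_1}V_k(\cdot,s)=1 .
\end{equation}
The rescaled equations are
\[
\partial_sV_k=\Delta V_k+(U_k+c_k)V_k,\qquad\partial_sU_k=\Delta U_k-\chi\nabla\cdot(U_k\nabla\ln V_k)+h_k .
\]
Here \eqref{H}, \eqref{Hrad} and $r_k^2a_k(r_k)\le M$ give
\begin{equation}\label{hk}
|c_k|\le Mr_k^2\le1,\qquad-MU_k(U_k+V_k+2)\le h_k\le Mr_k^2(U_k+1).
\end{equation}
\emph{Step 2: Bounds for $V_k$.} The function $e^sV_k$ is a positive supersolution of the heat equation. We compare it with the Dirichlet heat semigroup of $B_{2L}$, whose kernel is continuous and positive on $\overline{B}_L\times\overline{B}_L$ at positive times. For all $L\ge2$ and $\sigma>0$, this gives
\begin{equation}\label{harnack}
V_k(y,s')\ge c(L,\sigma)\int_{B_L}V_k(\cdot,s)\qquad\text{for }y\in B_L,\quad-2\le s\le s'-\sigma,\quad s'\le0,
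\end{equation}
with $c(L,\sigma)>0$. Taking $s'=0$ and integrating over $y\in A_1$, we obtain from \eqref{Vann} that
\begin{equation}\label{Vball}
\int_{B_L}V_k(\cdot,s)\le C(L,\sigma)\qquad\text{for }s\in[-2,-\sigma].
\end{equation}
The set $\K$ is covered by finitely many annuli $A_r$. So \eqref{Vann} and \eqref{Vball} show that $\int_\K V_k(\cdot,s)\le C(\K)$ for all $s\in[-2,0]$. Lemma~\ref{lem:annulus} is invariant under our rescaling. We apply it to these bounds on a slightly larger compact set and get
\begin{equation}\label{Pann}
U_kV_k+\frac{|\nabla V_k|^2}{V_k}+V_k\le C(\K)\qquad\text{in }\K\times[-1,0].
\end{equation}
Here the bound for $V_k$ itself follows from those for $\nabla\sqrt{V_k}$ and for the integral of $V_k$ on an annulus containing $\K$.

For a lower bound, fix $\xi\in C_0^\infty(B_3\setminus\{0\})$ with $0\le\xi\le1$ and $\xi=1$ on $A_1$. By \eqref{Pann}, there is $K_1\ge1$ such that
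\[
\Big|\dds\int V_k\xi\Big|=\Big|\int V_k\Delta\xi+\int(U_k+c_k)V_k\xi\Big|\le K_1\qquad\text{on }[-1,0].
\]
Put $\sigma_0\defs1/(4K_1)$. By \eqref{Vann}, $\int V_k\xi\ge1$ at some time in $[-1,0]$, and therefore $\int V_k\xi\ge\frac12$ at some time in $[-1,-2\sigma_0]$. Now \eqref{harnack} and \eqref{Pann} yield, for every $L$,
\begin{equation}\label{regular}
V_k\ge c(L)>0\ \text{ in }B_L\times[-\sigma_0,0],\qquad U_k+V_k+|\nabla\ln V_k|\le C(\K)\ \text{ in }\K\times[-\sigma_0,0].
\end{equation}
\emph{Step 3: The mass stays at the origin.} For $0<\alpha<\beta$, let $\psi(y)\defs(|y|-\alpha)_+(\beta-|y|)_+$. Then $\psi^2\in C^{1,1}(\R^2)$. By \eqref{hk} and \eqref{regular}, on $[-\sigma_0,0]$ we have
\[
\dds\int U_k\psi^2\ge\int_{\{\alpha<|y|<\beta\}}U_k\big(2|\nabla\psi|^2-C\psi|\nabla\psi|-C\psi-C\psi^2\big)\ge-C'\int U_k\psi^2 .
\]
The last step uses Young's inequality and the fact that $|\nabla\psi|^2+\psi^2$ has a positive lower bound on the annulus. Thus $\int U_k(\cdot,s)\psi^2\le e^{C'}\int U_k(\cdot,0)\psi^2$, which tends to zero by \eqref{final}. As $\alpha$ and $\beta$ were arbitrary,
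\begin{equation}\label{vanish}
\sup_{-\sigma_0\le s\le0}\int_\K U_k(\cdot,s)\to0 .
\end{equation}
Given $r>0$, choose $\varphi\in C_0^\infty(B_r)$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_{r/2}$. By \eqref{H}, \eqref{hk}, \eqref{regular} and \eqref{vanish},
\[
\dds\int U_k\varphi\le C\int_{\{r/2\le|y|\le r\}}U_k+Mr_k^2(M+\pi r^2)\to0
\]
uniformly on $[-\sigma_0,0]$. Integrating from $s$ to $0$ and using \eqref{final}, we obtain
\begin{equation}\label{atom}
\liminf_{k\to\infty}\ \inf_{-\sigma_0\le s\le0}\int_{B_r}U_k(\cdot,s)\ge\eta\qquad\text{for each }r>0 .
\end{equation}
\emph{Step 4: The contradiction.} For $r\in(0,1)$, let $\zeta_r$ equal $1$ on $B_{r^2}$, equal $\ln(r/|y|)/\ln(1/r)$ on $B_r\setminus B_{r^2}$, and vanish elsewhere. Then $\int|\nabla\zeta_r|^2=2\pi/\ln(1/r)$. The function $W_k\defs\ln V_k$ solves $\partial_sW_k=\Delta W_k+|\nabla W_k|^2+U_k+c_k$. Hence, by Young's inequality,
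\[
\dds\int W_k\zeta_r^2=\int\big(\zeta_r^2|\nabla W_k|^2-2\zeta_r\nabla\zeta_r\cdot\nabla W_k+(U_k+c_k)\zeta_r^2\big)\ge\int_{B_{r^2}}U_k-\frac{2\pi}{\ln(1/r)}-\pi r^2 .
\]
We integrate this over $[-\sigma_0,-\sigma_0/2]$. At the initial time, $W_k\ge-C$ in $B_1$ by \eqref{regular}. At the final time, $W_k\le2\sqrt{V_k}$ and \eqref{Vball} give $\int W_k\zeta_r^2\le Cr$. Letting $k\to\infty$ and using \eqref{atom}, we arrive at
\[
\frac{\sigma_0}2\Big(\eta-\frac{2\pi}{\ln(1/r)}-\pi r^2\Big)\le Cr,
\]
where $C$ does not depend on $r$. This is false for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
Assume that \eqref{H} holds and that $\inf v>0$. Given $t\in(\tau,\tmax)$, define $F$ with $t_0\defs t-\tau/2>\tau/2$. Let $z_*=(x_*,t_*)$ be a record point with $F(z_*)>C_1$, and put $\ell\defs\Lambda(z_*)^{-1/2}$. By Lemma~\ref{lem:record}, \eqref{conc} and \eqref{rotation}, there is $s\in(t_0,t_*]$ with
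\[
\int_{B_{(1+M\delta^{-2})\ell}\cap\Omega}u(\cdot,s)\ge\delta^2 .
\]
By Lemma~\ref{lem:origin}, this forces $\ell\ge\ell_0$ for some $\ell_0>0$ independent of $t$. Lemma~\ref{lem:record} then shows that $F\le C_1(1+\ell_0^{-2})^2$ at every record point, and hence everywhere. So $P$ is bounded on $\Omega\times(\tau,\tmax)$, and by \eqref{v_by_P} the same is true of $\Lambda+v$.

If $\tmax$ were finite, our assumptions would hold by Lemma~\ref{lem:baseline}(i), and this bound would contradict \eqref{blowup}. So $\tmax=\infty$. If $\rho\le0$ and \eqref{Phi_pos} holds, they are satisfied by Lemma~\ref{lem:baseline}(ii), and we obtain \eqref{bounded}.
\end{proof}

\end{document}
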